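# Exact scaling of the effective dimension of space-time chaos in an open window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the entropy of $L$ consecutive sites of an infinite, deterministic, chaotic lattice observed with resolution $\varepsilon$. The system is a chain of diffusively coupled Kaplan–Yorke maps with a typical smooth forcing. When $|\ln\varepsilon|$ is proportional to $L$, the entropy divided by $L^2$ converges to the value of a free-boundary problem built on the chronotopic entropy potential. This proves, for these lattices, the conjectured law $D_c\simeq dL+\kappa|\ln\varepsilon|$, with $d$ the Kaplan–Yorke density. It also identifies $\kappa$, which is asymptotic to $d(2-d)/\ln(1/\eta)$ for weak coupling $\eta$. Finally, we compute the open-system Lyapunov spectrum of coupled Bernoulli maps and show that it has no single volume-propagation velocity.

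## I. Introduction

A finite window of an infinite chaotic chain is driven by everything that lies outside it. At coarse resolution it should resemble a closed system, whose dimension is proportional to its length. At fine resolution, more and more external degrees of freedom should become visible [2,3]. The problem is to describe this crossover from the equations of motion.

Cipriani and Politi [1] approached it by following volumes of perturbations that spread out of the window. They obtained heuristic lower and upper estimates of the effective dimension, with different logarithmic terms. They left open the exact form of these terms, and the role of the entropy potential of Ref. [9] in open systems.

Here we solve the dimension problem for a class of smooth lattices, and the entropy potential turns out to govern the answer. The main idea is to let the required resolution depend on both position and time, and to optimize over this profile. We prove that the best profile is asymptotically sharp.

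Sec. II recalls earlier work, and Sec. III presents the model and the main results. Sec. IV is about the growth of volumes. The entropy is computed in Sec. V, and the consequences for the dimension are derived in Sec. VI.

## II. The state of the art

Let $H(\varepsilon,L)$ be the Shannon entropy of $L$ consecutive sites, each variable being partitioned into intervals of length $\varepsilon$. The effective dimension is $D_c=\partial H/\partial|\ln\varepsilon|$. Korzinov and Rabinovich [4], in parallel with Tsimring [5], proposed
$$D_c\simeq dL+\frac{vd^2}{h_{KS}}\,|\ln\varepsilon| ,\tag{1}$$
where $d$ and $h_{KS}$ are the dimension and entropy densities and $v$ is the speed of disturbances. From numerical work on measures without dynamics, Politi and Witt [6] conjectured that $D_c/L$ is a function of $|\ln\varepsilon|/L$.

Ref. [1] replaced the coefficient in (1) by bounds containing a volume-propagation velocity. That velocity rests on a "hyperscaling" hypothesis: the spreading of perturbations should merely stretch the Lyapunov spectrum.

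The rigorous results concern attractors of partial differential equations. Collet and Eckmann [7] proved that the entropy per unit length is of order $|\ln\varepsilon|$. Zelik [8] obtained the upper bound $C(L+|\ln\varepsilon|)|\ln\varepsilon|$, together with lower bounds whose constants do not match it. To our knowledge, neither the scaling function nor the logarithmic coefficient has been determined for any chaotic lattice.

Some genericity assumption is unavoidable, as it already is for the finite-dimensional Kaplan–Yorke formula [10,11]. Our averaging over the forcing follows the transversality method of Ref. [12].

## III. A Kaplan–Yorke formula for open systems

Consider the lattice
$$x^i(t+1)=m\,x^i(t)\bmod 1,\qquad y^i(t+1)=(By(t))^i+\psi\big(x^i(t),x^{i+1}(t)\big),\tag{2}$$
where $m\ge2$ is an integer and $\psi$ is a real function on the torus $\mathbb T^2$. The operator $B$ is the convolution with symbol
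$$b(z)=e^{-\gamma}\,[\,1-2\eta+\eta(z+z^{-1})\,],\qquad \gamma>0,\quad 0<\eta\le1/4 .$$
We study the invariant measure reached from independent uniform $x^i$ and bounded $y$.

The closed chain has one Lyapunov exponent $h=\ln m$ per site, and the band $\lambda(\rho)=\ln b(e^{i\pi\rho})$, $0\le\rho\le1$. We assume that it is dissipative, that is, $h<\bar\gamma:=-\int_0^1\lambda(\rho)\,d\rho$. The Kaplan–Yorke density is then $d=1+c<2$, where
$$h+\int_0^c\lambda(\rho)\,d\rho=0 .$$
We put $\lambda_d=\lambda(c)$ and $\beta=\gamma+\ln(1/\eta)$.

Up to an affine term and sign conventions, the entropy potential [9] of the $y$ variables is
$$\Psi(\mu,\lambda)=\frac1{2\pi}\int_0^{2\pi}\ln_+\big|e^{-\lambda}b(e^{\mu+ik})\big|\,dk .$$
It is convex, even in $\mu$, and zero at the origin. It is also the Ronkin function familiar from dimer limit shapes [13].

A *profile* is a nonnegative, compactly supported Lipschitz function $\Phi(s,\tau)$ on $\mathbb R\times[0,\infty)$. It prescribes the resolution $e^{-L\Phi}$ at site $sL$ and at time $-\tau L$. The digits of $x$ needed to achieve this resolution fill its *shadow*,
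$$\operatorname{Sh}\Phi=\{(s,\tau)\in\mathbb R^2:\ \Phi(s,\tau')>h(\tau'-\tau)\text{ for some }\tau'\ge\max(\tau,0)\}.$$
Define
$$\mathcal H(w,a)=\inf\Big\{\iint\Psi(\Phi_s,\Phi_\tau)\,ds\,d\tau+h\,|\operatorname{Sh}\Phi|\ :\ \Phi(s,0)\ge a\text{ for }0\le s\le w\Big\}.\tag{3}$$
This is a free-boundary problem of Alt–Caffarelli type [14]. The function $\mathcal H$ is monotone in both arguments and homogeneous of degree two, hence continuous. We write $\mathcal G(w)=\mathcal H(w,1)$.

To say what "typical" means, let $\Theta=\sum_{k\in\mathbb Z^2}e^{-\ln^2(2+|k|)}\xi_ke_k$. Here $e_k$ is the real Fourier basis of $\mathbb T^2$ and the $\xi_k$ are independent standard Gaussians. The function $\Theta$ is almost surely $C^\infty$. It is drawn only once, so that (2) is autonomous, deterministic and translation invariant.

**Theorem 1.** *Fix any $\psi_0\in C^\infty(\mathbb T^2)$. For almost every $\Theta$, the lattice with $\psi=\psi_0+\Theta$ satisfies, locally uniformly in $a>0$,*
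$$\lim_{L\to\infty}L^{-2}H(e^{-aL},L)=\mathcal H(1,a)=a^2\,\mathcal G(1/a).$$
*The logarithm of the number of occupied cells has the same limit. For every Lipschitz $\psi$, both upper limits are at most $\mathcal H(1,a)$.*

The conclusion thus holds for a prevalent set of smooth forcings [15]. If $D_c$ is measured as a slope over a range of $|\ln\varepsilon|$ proportional to $L$, then $D_c/L$ converges to the corresponding average of $\mathcal D(a)=\partial_a\mathcal H(1,a)$. This is the scaling law of Ref. [6]. The derivative may be taken from either side.

**Theorem 2.** *The function $\mathcal G$ is concave, and $\mathcal G(w)-dw$ increases to a finite limit $\kappa/2>0$. Moreover,*
$$\mathcal D(a)=d+\kappa a+o(a)\quad(a\to0),\qquad \mathcal D(a)\to2\quad(a\to\infty).$$
*For every $\mu>0$,*
$$\frac{d(2-d)}{\beta+c\bar\gamma/(1-c)}\ \le\ \kappa\ \le\ \frac{d(2-d)+2\,[\Psi(\mu,\lambda_d)-\Psi(0,\lambda_d)]/|\lambda_d|}{\mu}.\tag{4}$$
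*In particular, for fixed $\gamma>h$,*
$$\kappa\sim\frac{d(2-d)}{\ln(1/\eta)}\qquad(\eta\to0).\tag{5}$$
*For typical $\psi$, the Kaplan–Yorke formula holds per site:* $\lim_{\varepsilon\to0}\lim_{L\to\infty}H/(L|\ln\varepsilon|)=d$.

## IV. Lyapunov spectra and volumes in open systems

Throughout, $W=\{1,\dots,L\}$ is the window and $P$ is the projection onto it.

### A. Bernoulli maps

We first settle the hyperscaling hypothesis in the first model of Ref. [1]. Its tangent map $A$ has symbol $A(k)=A_0(1-2\eta+2\eta\cos k)$. In this subsection any $0<\eta<1/2$ is allowed.

Let $\sigma_j$ be the singular values of $PA^TP$, whose partial products are the largest growth factors of projected volumes. Given a threshold $\lambda_s<\ln A_0$, put
$$S_L=\frac1L\sum_j\big(T^{-1}\ln\sigma_j-\lambda_s\big)_+,\qquad u(k)=\big(\ln|A(k)|-\lambda_s\big)_+ .$$
The corresponding quantity for the closed chain is the mean value $\hat u_0$.

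**Theorem 3.** *If $T/L\to g>0$, then $S_L$ converges to*
$$S(\lambda_s,g)=\max_\nu\Big[\int u\,d\nu-\frac1g\sum_{n\ge1}\frac{|\hat\nu_n|^2}{n}\Big],\tag{6}$$
*where $\nu$ runs over probability measures on the circle. With $2v(\lambda_s)=\sum_{n\ge1}n|\hat u_n|^2/\hat u_0$,*
$$1<S/\hat u_0\le1+2v(\lambda_s)\,g,\qquad S/\hat u_0=1+2v(\lambda_s)\,g+o(g)\quad(g\to0).$$
*The velocity $v(\lambda_s)$ tends to zero at the top of the spectrum. Hence hyperscaling fails for every $g>0$.*

*Proof.* Let $T$ be even, so that $PA^TP\ge0$. Then $LTS_L=\ln\det(1+e^{-\lambda_sT}PA^TP)+O(L)$. This is a Toeplitz determinant whose symbol lies between $e^{Tu}$ and $2e^{Tu}$.

By Heine's identity, the determinant with symbol $e^{Tu}$ is the mean of $\exp(T\sum_ju(k_j))$ over the eigenangles of a Haar unitary matrix. Their empirical measure obeys a large deviation principle with speed $L^2$ and rate $\sum_{n\ge1}|\hat\nu_n|^2/n$ [16]. Varadhan's lemma gives (6).

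The matrix $PA^{T+1}P-(PAP)(PA^TP)$ has rank at most two, so $\sigma_{j+2}(T+1)\le\|A\|\sigma_j(T)$. Odd $T$ follows by comparison with $T\pm1$.

Without the constraint $\nu\ge0$, the maximum is at $\hat\nu_n=gn\hat u_n$. This gives the upper bound. Keeping finitely many of these modes is admissible for small $g$, which gives the expansion. A small multiple of them gives the strict lower bound.

Near the top, $u$ is supported in an interval $|k|\le k_0$ with $k_0\to0$. There $\hat u_0\asymp k_0^3$, while $\sum n|\hat u_n|^2\le\|u\|_2\|u'\|_2=O(k_0^4)$. So $v\to0$. A stretching of the spectrum would instead make $S/\hat u_0$ independent of $\lambda_s$ near the top. ∎

The dependence of the velocity on the threshold, noticed in Ref. [1], is therefore not merely a finite-size effect.

### B. Volumes measured with a resolution profile

We return to (2). Fix $a$, and set $\alpha=aL$, $\varepsilon=e^{-\alpha}$, $\ell=\lfloor L^{3/4}\rfloor$ and $X=B^\ell$. The vector
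$$v_{i,n}=PB^ne_i$$
is the response of the window to a kick at site $i$, applied $n$ steps earlier. We call $n$ the *age*. We have $|v_{i,n}|\le e^{-\gamma n}$, and $v_{i,n}=0$ if $\operatorname{dist}(i,W)>n$.

Only ages $O(L)$ will occur. We can therefore place the matrices on a ring of $M=O(L)$ sites, so long that nothing wraps around it.

For a matrix $Y$ let $V(Y)=\frac12\ln\det(1+Y^{\mathsf T}Y)$. Then $e^{2V}$ is the sum of the squares of all minors of $Y$, the empty one included. For functions $\phi_k$ on the ring, viewed as diagonal matrices, put
$$V_k(\phi)=V(e^{\phi_k}Xe^{-\phi_{k+1}}).$$
We use the following facts.

* **(a)** $V(YZ)\le V(Y)+V(Z)$. If $Z$ has $M$ rows, the block row $[I,Z]$ has $V([I,Z])\le V(Z)+M$. Multiplying a row or column by $e^t\ge1$ raises $V$ by an amount between $0$ and $t$.
* **(b)** If $Y-Y'$ has rank $r$ and both matrices have norm at most $R$, then $|V(Y)-V(Y')|\le r\ln(1+R)$, by interlacing.
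* **(c)** $V_k$ is translation invariant. It is convex in $\phi$, being the logarithm of a sum of exponentials.
* **(d)** $V_k(\max(\phi,0))\le V_k(\phi)+M$.

For (d), note that $2V_k$ differs by a linear term from a function of the form $\ln\det\mathcal A$, with $\mathcal A=\sum_je^{t_j}w_jw_j^{\mathsf T}$. Its mixed derivatives are $-e^{t_i+t_j}(w_i^{\mathsf T}\mathcal A^{-1}w_j)^2\le0$. Thus $V_k$ is submodular, and (d) follows from $V_k\ge0$ and $V_k(0)\le M$.

The first lemma is a Szegő-type estimate.

**Lemma 1.** *Let $\Phi$ be $C^2$ with compact support in $\mathbb R\times[0,\infty)$, and let $\phi_k(i)=L\Phi(i/L,k\ell/L)$. Summing over $O(L/\ell)$ values of $k\ge0$ that cover the support,*
$$\sum_kV_k(\phi)=L^2\iint\Psi(\nabla\Phi)+o(L^2).$$
*The error is uniform when the support and the $C^2$ norm are bounded.*

*Proof.* Cut the ring into intervals of length $\ell_1\asymp L^{4/5}$. The matrix in $V_k$ has bandwidth $\ell$ and norm $e^{O(\ell)}$. By (b), deleting the entries that connect different intervals changes $V_k$ by $O(M\ell^2/\ell_1)=o(L\ell)$.

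On each interval, replace $\Phi$ by its affine approximation, with gradient $(\mu,\lambda)$. By (a), the total change is $O(M\ell_1^2/L)=o(L\ell)$.

Each block is now a Toeplitz matrix with symbol $[e^{-\lambda}b(e^{\mu+ik})]^\ell$. Closing the blocks into circulants costs another $o(L\ell)$, by (b). The singular values of a circulant are the moduli of its symbol at equally spaced points. Each block therefore contributes $\ell_1\ell\,[\Psi(\mu,\lambda)+o(1)]$. Summing gives the claim. ∎

The second lemma shows that profiles lose nothing. For an $L\times L$ matrix $Q\ge I$, write $\|v\|_Q=|Q^{-1/2}v|$. Let $K=\lceil\alpha/(\gamma\ell)\rceil$.

**Lemma 2.** *Let $0\le\chi_k(j)\le\alpha$ for $1\le k\le K$, with $\chi_k(j)=0$ if $k=K$ or $\operatorname{dist}(j,W)>k\ell$. Suppose that, for some $\Gamma\ge1$,*
$$\|e^{\alpha-\chi_k(j)}v_{j',n}\|_Q\le\Gamma$$
*whenever $\operatorname{dist}(j,W)\le k\ell$, $|j'-j|\le\ell$ and $0\le n-k\ell\le L^{4/5}$. Then there are functions $0\le\phi_k\le\chi_k$ such that, with $\phi_0=\alpha1_W$,*
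$$\sum_{k=0}^{K-1}V_k(\phi)\le\tfrac12\ln\det Q+L\ln\Gamma+O(L^{7/4}).$$

*Proof.* A *history* consists of sets of sites $J_0\subset W$ and $J_k\subset I_k$, $1\le k\le K$, with $J_K=\emptyset$ and $|J_k|=|I_{k+1}|$. Its *sources* are $S_k=I_k\setminus J_k$; there are $|J_0|\le L$ of them. Its weight is
$$Z=e^{\alpha|J_0|}\prod_{k=0}^{K-1}\det X(J_k,I_{k+1})\prod_{k=1}^K\prod_{j\in S_k}e^{-\chi_k(j)} .$$
If $Z\ne0$, then $I_k$ lies within distance $k\ell$ of $W$, so the minors are those of the infinite chain.

Since $\eta\le1/4$, $B$ is a product of two nonnegative bidiagonal matrices. All minors of its powers are therefore nonnegative.

*Step 1: a history of large weight.* We use Theorem 1.1 of Anari and Oveis Gharan [17]. Let $F_1,F_2$ be multi-affine polynomials in $n$ variables with nonnegative coefficients. Assume that they are stable, i.e. nonzero when all variables have positive imaginary part. Let $\langle F_1,F_2\rangle$ be the sum of the products of corresponding coefficients. Then, in multi-index notation,
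$$\langle F_1,F_2\rangle\ge\sup_{\xi\in[0,1]^n}\ \inf_{y,z>0}\ \xi^\xi(1-\xi)^{1-\xi}\,\frac{F_1(y)F_2(z)}{(yz)^\xi}.$$
Fenchel duality for the convex functions $\ln F_i(e^t)$ turns this into
$$\langle F_1,F_2\rangle\ge2^{-n}\inf_{\zeta>0}F_1(\zeta)F_2(1/\zeta).\tag{7}$$

Take
$$F_1=\prod_{k=0}^{K-1}\det\big(\zeta^-_{k+1}+X^{\mathsf T}\zeta^+_kX\big),\qquad F_2=\prod_{k=1}^K\prod_j\big(\zeta^+_{k,j}+\zeta^-_{k,j}+e^{-2\chi_k(j)}\big).$$
The $\zeta^\pm_k$ are diagonal matrices of variables, except that $\zeta_0^+=e^{2\alpha}P$ is fixed and $\zeta_K^+$ is omitted. Both polynomials are multi-affine. They are stable because each matrix or linear factor has positive definite imaginary part.

In the Cauchy–Binet expansion of $F_1$, the variable $\zeta^+_{k,j}$ marks $j\in J_k$, and $\zeta^-_{k,j}$ marks $j\notin I_k$. Hence $\langle F_1,F_2\rangle=\sum Z^2$, the sum running over all $e^{O(KM)}$ histories.

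Write $\zeta^\pm=e^{2\phi^\pm}$, and let $\phi_k=\min(\phi_k^+,\phi_k^-,\chi_k)$ for $k\ge1$, with $e^{\phi_0}=e^\alpha P$. Using (a),
$$\tfrac12\ln\big[F_1(\zeta)F_2(1/\zeta)\big]\ge\sum_kV\big(e^{\phi_k^+}Xe^{-\phi^-_{k+1}}\big)+\sum_{k,j}\big(\phi_k^-(j)-\phi_k(j)\big)\ge\sum_kV_k(\phi).$$
Now replace $\phi$ by $\max(\phi,0)$ and use (d), by continuity where $\phi_0=-\infty$. By (7), there are functions $\phi_k$ as in the statement and a history such that
$$\ln Z\ge\sum_kV_k(\phi)-O(KM).$$

*Step 2: removing cancellations.* Sources of different ages can be interleaved in several ways, which enter a determinant with different signs. As in Kasteleyn's parity rule, we avoid this by grouping the sources in pairs.

Divide the chain into cells of length $\ell_0=\lfloor\sqrt L\rfloor$. The columns of $X$ have sum at most one, so Laplace expansion gives, for $i\in I$,
$$\det X(J,I)\le\max_{j\in J}\det X(J\setminus j,I\setminus i).$$
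By iterating this down to $k=0$, we can delete one source, leave the others unchanged, and lose at most a factor $e^\alpha$ in $Z$. After $O(KM/\ell_0)$ deletions, each $S_k$ has an even number of points in each cell. The loss in $\ln Z$ is $O(L^{7/4})$.

In each cell, pack the points of $J_k$ to the left, and pack those of $S_k$ immediately after them. Call the new sets $J_k'$ and $S_k'$.

If the ordered elements of two sets $J,J'$ differ by at most $\ell_0$, then
$$\det B^{\ell_0}(J',J)\ge(\eta^2e^{-\gamma})^{\ell_0|J|}.\tag{8}$$
Indeed, moving each point towards its target at unit speed preserves the order. Each such step is realized by the two bidiagonal factors, whose nonzero entries are at least $\eta$ apart from the factor $e^{-\gamma}$. This gives one term of a nonnegative Cauchy–Binet sum.

At each level $k$ insert $2\ell_0$ extra time steps. The first $\ell_0$ carry $J_k$ to $J_k'$. Then $S_k'$ is added, and the other $\ell_0$ carry $J_k'\cup S_k'$ to $I_k$. The sources $S_k'$ now have age $n_k=k\ell+(2k-1)\ell_0\le k\ell+L^{4/5}$.

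Match each $j'\in S_k'$ with a distinct $j\in S_k$ in the same cell. Form the matrix with columns $e^{\alpha-\chi_k(j)}v_{j',n_k}$. Up to these scalar factors, the exterior product of its columns is the projection of
$$B^{n_1}\big(e_{S_1'}\wedge B^{n_2-n_1}(e_{S_2'}\wedge\cdots)\big).$$
Each $S_k'$ is a union of disjoint pairs of adjacent sites, so wedging with $e_{S_k'}$ produces no sign. The minor on the rows $J_0$ is therefore a sum of nonnegative terms. By (8), one of them is at least $Ze^{-O(K\ell_0L)}=Ze^{-O(L^{7/4})}$.

On the other hand, there are at most $L$ columns, each of $Q$-norm at most $\Gamma$. Since $Q\ge I$, the minor is at most $\Gamma^L(\det Q)^{1/2}$. ∎

## V. The entropy of a window

We now prove Theorem 1. Write $x_{i,n}=x^i(-n-1)$ and $z_{i,n}=(x_{i,n},x_{i+1,n})$. In terms of independent uniform digits $\omega_{i,n}\in\{0,\dots,m-1\}$,
$$x_{i,n}=\sum_{r\ge0}\omega_{i,n-r}\,m^{-r-1},\qquad Py(0)=\sum_{i}\sum_{n\ge0}\psi(z_{i,n})\,v_{i,n}.$$
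Observing $x_{i,0}$ in place of $x^i(0)$ changes the entropy by $O(L)$, and we do so. The entropy is monotone in $\varepsilon$ up to $O(L)$, and $\mathcal H$ is continuous. It is therefore enough to treat each rational $a$.

### A. Upper bound

Let $\psi$ be Lipschitz, and let $\Phi$ be admissible for $\mathcal H(1,a)$. Reveal the digit $\omega_{i,n}$ whenever the square $L^{-1}([i,i+1]\times[n-1,n])$ lies in $\operatorname{Sh}\Phi$. There are at most $\exp(hL^2|\operatorname{Sh}\Phi|)$ outcomes.

Because $\Phi$ is Lipschitz, each outcome determines $z_{i,n}$ to within $Ce^{-L\Phi(i/L,n/L)}$. In particular, it leaves only $e^{O(L)}$ cells for the $x$ variables of the window.

Fix $\delta>0$. Mollify $\Phi$ so that both its values and $\iint\Psi(\nabla\Phi)$ change by at most $\delta$. Define $\phi_k$ from the mollified function, as in Lemma 1, and let $Y_k=e^{\phi_k}Xe^{-\phi_{k+1}}$.

For $k\ell\le n<(k+1)\ell$, the vector $v_{i,n}$ is a combination of the $v_{j,k\ell}$ with $|j-i|\le\ell$ and coefficients at most one. Ages beyond $2\alpha/\gamma$ contribute less than $\varepsilon$. Hence, up to a known vector and an error $\varepsilon$ per site,
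$$Py(0)=\sum_kPX^ke^{-\phi_k}\xi_k=Pe^{-\phi_0}\,[\,I,\ Y_0,\ Y_0Y_1,\dots]\,\xi ,\qquad|\xi|\le e^{2\delta L}.$$
Here $\|Pe^{-\phi_0}\|\le\varepsilon e^{\delta L}$. By (a) and induction, the block row has $V\le\sum_kV_k(\phi)+o(L^2)$.

An ellipsoid in $\mathbb R^L$ with semi-axes $\varepsilon\sigma_j$ meets at most $e^{O(L\ln L)}\prod_j(1+\sigma_j)$ cells. By Lemma 1, the logarithm of the total number of occupied cells is at most
$$L^2\Big[\iint\Psi(\nabla\Phi)+h|\operatorname{Sh}\Phi|+4\delta+o(1)\Big].$$
This also bounds $H$. Let $\delta\to0$ and optimize over $\Phi$.

### B. Lower bound

We estimate the probability that two independent digit configurations $\omega,\omega'$ give the same cell. Fix a small $\delta>0$, and let $\Delta=\ell\lceil\delta L/\ell\rceil$. The constants $C$ below do not depend on $\delta$.

Let $N=\lceil(2+2a/\gamma)L\rceil$ and $\Lambda=\{(i,n):|i|\le N,\ 0\le n\le N\}$. Call $\omega$ *good* if the points $x_p$, $p\in\Lambda$, are at mutual distance at least $L^{-5}$ on the circle. Each difference $x_p-x_{p'}$ is uniformly distributed, so $\omega$ is good with probability $1-O(1/L)$.

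*Step 1: the cost of imitating digits.* Fix $\omega$, and let $\Xi=\{x_{i,n}:|i|\le N+1,\ |n|\le N\}$. For $(i,q\Delta)\in\Lambda$, let $r_{i,q}$ be the largest integer $r\le\alpha/h$ such that
$$\operatorname{dist}(x'_{i,q\Delta},\Xi)\le m^{-r}.$$
Let $R$ be the union of the sets of lattice points $\{i\}\times(q\Delta-r_{i,q},q\Delta]$.

Each value $r_{i,q}$ leaves at most $3|\Xi|$ choices for the corresponding block of digits of $\omega'$. There are $O(L/\delta)$ pairs $(i,q)$. So there are $e^{o(L^2)}$ arrays $r$, and each has probability at most
$$e^{-h|R|+o(L^2)}.\tag{9}$$
If the two cells agree, then $r_{i,0}=\lfloor\alpha/h\rfloor$ for $i\in W$. We assume this from now on.

*Step 2: averaging over the forcing.* Fix good $\omega,\omega'$, and put
$$U(\psi)=\sum_{p\in\Lambda}[\psi(z'_p)-\psi(z_p)]\,v_p .$$
If $\|\psi\|_\infty\le L$ and the cells agree, then $|U|_\infty\le2\varepsilon$, since the terms outside $\Lambda$ are negligible.

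As a function of $\Theta$, the vector $U$ is Gaussian. Let $\Sigma$ be its covariance and $Q=I+\varepsilon^{-2}\Sigma$. Whatever its mean,
$$\mathbb P_\Theta(|U|_\infty\le2\varepsilon)\le e^{2L}\,\mathbb E\,e^{-|U|^2/2\varepsilon^2}\le e^{2L}(\det Q)^{-1/2}.\tag{10}$$

We claim that, for $q\Delta\le K\ell$ and $\operatorname{dist}(i,W)\le K\ell+2\Delta$,
$$\|e^{\alpha-hr_{i,q}}v_{j,n}\|_Q\le e^{C\Delta}\qquad\text{if }|j-i|\le3\Delta,\quad q\Delta\le n\le(q+3)\Delta.\tag{11}$$
This is trivial if $r_{i,q}=\lfloor\alpha/h\rfloor$, so suppose that $r_{i,q}$ is smaller.

Take $p=(j,n)$ with $j\in\{i-1,i\}$ and $q\Delta\le n\le(q+6)\Delta$. One coordinate of $z'_p$ is $x'_{i,n}$. The circle map is $m$-Lipschitz, so this coordinate is at distance at least $m^{-r_{i,q}-1-6\Delta}$ from the coordinates of every $z_{p'}$, $p'\in\Lambda$.

Let $\theta$ be a bump function equal to one at $z'_p$ and supported within distance $L^{-5}/3$ of it. Its support contains no other $z'_{p'}$, and at most one $z_{p'}$. If it contains one, multiply $\theta$ by the above coordinate of $z-z_{p'}$. In either case
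$$U(\theta)=\theta(z'_p)\,v_p,\qquad|\theta(z'_p)|\ge e^{-hr_{i,q}-C\Delta}.$$

Choose the bump by rescaling a fixed function of Gevrey class 2. Then $|\hat\theta_k|\le C\exp(-C^{-1}|L^{-5}k|^{1/2})$. Splitting the sum at $|k|=L^{10}$ gives
$$\|\theta\|_*^2:=\sum_ke^{2\ln^2(2+|k|)}|\hat\theta_k|^2\le e^{C\ln^2L}.$$
By Cauchy–Schwarz, $\Sigma\ge U(\theta)U(\theta)^{\mathsf T}/\|\theta\|_*^2$. This proves the bound in (11) for the two columns $i-1$ and $i$, up to age $(q+6)\Delta$.

Finally, the relation
$$e^\gamma v_{j,n+1}=(1-2\eta)v_{j,n}+\eta\,(v_{j-1,n}+v_{j+1,n})$$
can be solved for $v_{j\pm1,n}$. Each sideways step uses one more age and costs a constant factor. After at most $3\Delta$ steps we obtain (11).

*Step 3: constructing a profile.* For $1\le k<K$ and $\operatorname{dist}(j,W)\le k\ell$, set
$$\chi_k(j)=h\min\{r_{i,q}:\ |i-j|\le2\Delta,\ q\Delta\le k\ell\le(q+2)\Delta\}.$$
Set $\chi_k(j)=0$ otherwise. The hypothesis of Lemma 2 holds with $\Gamma=e^{C\Delta}$. For $k<K$ this follows from (11), and for $k=K$ from $|v_{j,n}|\le\varepsilon$. Let $\phi_k$ be the functions provided by the lemma.

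Extend them by $\phi_k=0$ for $k>K$. For $k\ge1$, let $\phi_{-k}(j)=\alpha$ if $\operatorname{dist}(j,W^c)>k\ell$, and $\phi_{-k}(j)=0$ otherwise. The entries of each new matrix $e^{\phi_k}Xe^{-\phi_{k+1}}$ are bounded by those of $X$. Hence each new $V_k$ is at most $M$.

Let $\Phi$ be the convolution of the step function $L^{-1}\phi_{\lfloor L\tau/\ell\rfloor}(\lfloor Ls\rfloor)$ with a smooth probability density. We take this density to be a fixed kernel rescaled to $|s|\le\Delta/L$, $0\le\tau\le\Delta/L$. The $C^2$ norm of $\Phi$ is then bounded in terms of $\delta$.

The lattice values of $L\Phi$ form a convex combination of translates of $\phi$. By (c), this averaging raises $\sum_{k\ge0}V_k$ by at most the new terms, which total $o(L^2)$. Lemmas 1 and 2 now give
$$L^2\iint_{\tau>0}\Psi(\nabla\Phi)\le\tfrac12\ln\det Q+C\delta L^2+o(L^2).\tag{12}$$

Next we bound the shadow. Set aside the $O(\Delta)$ columns outside $W$ that lie within $2\Delta$ of it. In every other column $i=\lfloor Ls\rfloor$, the construction gives
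$$L\Phi(s,\tau)\le h(r_{i,q}+1)$$
for $(q+1)\Delta\le L\tau<(q+2)\Delta$. The same holds with $q=0$ for $0\le L\tau<\Delta$.

Put $\tilde\Phi=\big(\Phi-h(2\Delta+1)/L\big)_+$. In these columns, its shadow, magnified by $L$, lies in the intervals defining $R$ shifted by $2\Delta$. Each excluded column contributes $O(L)$. Thus
$$L^2|\operatorname{Sh}\tilde\Phi|\le|R|+C\delta L^2 .$$

Passing from $\Phi$ to $\tilde\Phi$ does not increase the integral in (12), because $\Psi\ge0=\Psi(0,0)$. Also, $\tilde\Phi(s,0)\ge a-C\delta$ on an interval of length $1-C\delta$. Therefore
$$\tfrac12\ln\det Q+h|R|\ge L^2\,[\mathcal H_\delta-o(1)],\qquad\mathcal H_\delta:=\mathcal H(1-C\delta,a-C\delta)-C\delta,\tag{13}$$
uniformly over the good pairs under consideration.

*Step 4: conclusion.* Let $\Pi_L(\psi)$ be the probability that $\omega,\omega'$ are both good and give the same cell. Summing over the arrays $r$ and using (9), (10) and (13),
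$$\mathbb E_\Theta\big[\Pi_L\,1_{\|\psi\|_\infty\le L}\big]\le e^{-L^2(\mathcal H_\delta-o(1))}.$$
By Markov's inequality and the Borel–Cantelli lemma, $\Pi_L$ itself obeys such a bound for almost every $\Theta$.

Let $\pi_L\to1$ be the probability of being good. Conditioning reduces entropy, and entropy is at least minus the logarithm of the collision probability. Hence
$$H\ge-\pi_L\ln(\Pi_L/\pi_L^2),$$
and $\liminf H/L^2\ge\mathcal H_\delta$. Letting $\delta\to0$ along a sequence proves Theorem 1. ∎

## VI. Scaling behaviour of the dimension and concluding remarks

We prove Theorem 2. The block entropy $H(\varepsilon,L)$ of a stationary sequence is concave in $L$, and it is at most $2L|\ln\varepsilon|+O(L)$. By Theorem 1, $\mathcal G$ is concave and $\mathcal G(w)\le2w$.

*Elementary bounds.* We have $\Psi(\mu,\lambda)\ge\Psi(0,\lambda)=\int_0^1(\lambda(\rho)-\lambda)_+d\rho$. Together with Jensen's formula for $b$, this gives
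$$\Psi\ge-h-c\lambda,\qquad\Psi\ge-\lambda-\bar\gamma,\qquad\Psi\ge-\lambda+|\mu|-\beta.\tag{14}$$
The first is an equality at $(0,\lambda_d)$. It implies that, almost everywhere,
$$\Psi(\nabla\Phi)+h1_{\Phi>0}\ge-c\,\Phi_\tau.\tag{15}$$
The shadow contains $\{\Phi>0\}$. In column $s$, its part below any age $\tau\ge0$ has length at least $\Phi(s,\tau)/h$.

Each column of the window thus costs at least $c+1$, so $\mathcal G(w)\ge dw$.

Next, integrate the third bound in (14) along the rays from $(s,0)$ to $(s+w,w)$, for $0\le s\le w$. The shadows in the columns $[w,2w]$ compensate for the values of $\Phi$ at the end points. Adding the shadow below the window gives $\mathcal G(w)\ge2w-\beta w^2$. Hence $\mathcal G'(0^+)=2$.

*Lower bound in (4).* Take $w$ large, and place the right edge of the window at $s=0$. For $0\le u\le u_0$, draw the unit-speed ray
$$\text{from }\Big(-\frac u{1-c},\,0\Big)\quad\text{to }\Big(\frac u{1+c},\,\frac{2u}{1-c^2}\Big).$$
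Let $\Phi_*(u)$ be the value of $\Phi$ at its end point. The rays fill a triangle with area element $du\,d\tau/(1-c)$ and area $u_0^2/[(1-c)(1-c^2)]$.

The triangle lies in the region formed by the window columns and the vertical half-lines above the end points. Use (15) in this region outside the triangle. Inside the triangle use the following consequence of (14):
$$\Psi\ge-c\,\Phi_\tau-(1-c)(\Phi_\tau+\Phi_s)-c\bar\gamma-(1-c)\beta .$$

Besides $dw$ and the constant terms, we collect three contributions:

* the rays give at least $\int(1-\Phi_*)\,du$;
* the outer half-lines give $\frac c{1+c}\int\Phi_*\,du$;
* the shadows below the end points give at least $\frac1{1+c}\int\Phi_*\,du$.

The unknown function $\Phi_*$ cancels. Treating the left edge in the same way,
$$\mathcal G(w)-dw\ge2\Big[u_0-\frac{\beta+c\bar\gamma/(1-c)}{1-c^2}\,u_0^2\Big].$$
Maximize over $u_0$ and use $1-c^2=d(2-d)$.

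*Upper bound in (4).* Let $f(s)$ equal one in the bulk of the window and fall to zero with slope $\mu$ across each edge. Let its value at the edges be $(1-c)/2$.

Start from a Lipschitz approximation of $\max(f,1_{[0,w]})$ from above. Lower it linearly to $f$ in a time $\tau_0\to0$. Then continue with $(f-|\lambda_d|(\tau-\tau_0))_+$.

Since $\Psi\le(-\lambda)_++|\mu|$, the initial layer costs at most $\int_0^w(1-f)$ in the limit. The shadow at negative ages costs $\int\max(f,1_{[0,w]})$. The rest costs $cf$ in a flat column and $c_\mu f$ in a sloping one, where
$$c_\mu=\frac{h+\Psi(\mu,\lambda_d)}{|\lambda_d|},\qquad c_0=c .$$
The excess over $dw$ at each edge is
$$(1-c)\int_{\rm in}(1-f)+(1+c)\int_{\rm out}f+(c_\mu-c)\int_{\rm slope}f=\frac{(1-c^2)/2+c_\mu-c}{2\mu}.$$
Thus $\mathcal E(w)=\mathcal G(w)-dw$ is concave, nonnegative and bounded. It therefore increases to a limit $\kappa/2$, which satisfies (4).

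*Weak coupling.* Let $\eta\to0$ with $\gamma>h$. Then $c\to h/\gamma<1$, $\bar\gamma\to\gamma$ and $\lambda_d\to-\gamma$. Choose $\mu=\ln(1/\eta)-\ln\ln(1/\eta)$. Then $b(e^{\mu+ik})\to e^{-\gamma}$ uniformly, so $\Psi(\mu,\lambda_d)\to0$. The two sides of (4) become asymptotically equal, which proves (5).

*The effective dimension.* With $w=1/a$,
$$\mathcal D(a)=d+a\,[\,2\mathcal E(w)-w\mathcal E'(w)\,].$$
By concavity, $0\le w\mathcal E'(w)\le2[\mathcal E(w)-\mathcal E(w/2)]$, which tends to zero as $w\to\infty$. Hence $\mathcal D=d+\kappa a+o(a)$. The limit $\mathcal D\to2$ as $a\to\infty$ follows from $\mathcal G'(0^+)=2$.

*The dimension density.* Subadditivity gives $\lim_LH/L\le H(\varepsilon,L_0)/L_0$, where we take $L_0=\lfloor w\alpha\rfloor$ and $\alpha=|\ln\varepsilon|$.

Conversely, truncating the series for $y$ at age $2\alpha/\gamma$ changes the entropy by $O(1)$ per site. It also makes windows separated by $C\alpha$ independent. Therefore
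$$\lim_LH/L\ge\frac{H(\varepsilon,L_0)-CL_0}{L_0+C\alpha}.$$
Divide both bounds by $\alpha$, let $\varepsilon\to0$, and then let $w\to\infty$. Both tend to $d$. ∎

The form of Eq. (1) is thus correct for these lattices, but its coefficient is not. At weak coupling, a disturbance of $x$ grows as $e^{ht}$ and is attenuated by roughly a factor $\eta$ per site. Its speed is therefore about $h/\ln(1/\eta)$, and (1) would give $d^2/\ln(1/\eta)$. The exact result has $d(2-d)$ in place of $d^2$.

The constant $\kappa$ also has a direct meaning. Since $2\mathcal G(w)-\mathcal G(2w)\to\kappa/2$, two adjacent windows of length $w|\ln\varepsilon|$, with $w$ large, share an amount of information close to $\frac\kappa2\ln^2\varepsilon$.

Theorems 1 and 2 are proved for the lattices (2), not for arbitrary space-time chaos. The proof uses constant multipliers, and it uses $\eta\le1/4$ to control signs. Away from weak coupling, $\kappa$ is characterized by (3) and bounded by (4), but we have no closed form for it. Whether (3) extends to fluctuating multipliers, with their own entropy potential, remains open.

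## References

1. P. Cipriani and A. Politi, *An open-system approach for the characterization of spatio-temporal chaos*, arXiv:nlin/0301003.
2. Y. Pomeau, C. R. Acad. Sci. Paris, Sér. II **300** (1985).
3. P. Grassberger, Phys. Scr. **40**, 346 (1989).
4. L. N. Korzinov and M. I. Rabinovich, Applied Nonlinear Dynamics (Saratov) **2**, 59 (1994).
5. L. S. Tsimring, Phys. Rev. E **48**, 3421 (1993).
6. A. Politi and A. Witt, *Fractal dimension of space-time chaos*, arXiv:chao-dyn/9812025.
7. P. Collet and J.-P. Eckmann, *Extensive properties of the complex Ginzburg–Landau equation*, arXiv:chao-dyn/9802006.
8. S. V. Zelik, Math. Notes **65**, 790 (1999); Comm. Pure Appl. Math. **56**, 584 (2003).
9. S. Lepri, A. Politi and A. Torcini, arXiv:chao-dyn/9602012 and chao-dyn/9706004.
10. J. L. Kaplan and J. A. Yorke, Lecture Notes in Math. **730**, 204 (1979); F. Ledrappier and L.-S. Young, Commun. Math. Phys. **117**, 529 (1988).
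11. M. Gröger and B. R. Hunt, *Coupled skinny baker's maps and the Kaplan–Yorke conjecture*, arXiv:1303.0030.
12. K. J. Falconer, Math. Proc. Camb. Phil. Soc. **103**, 339 (1988); T. Jordan, M. Pollicott and K. Simon, Commun. Math. Phys. **270**, 519 (2007).
13. H. Cohn, R. Kenyon and J. Propp, J. Amer. Math. Soc. **14**, 297 (2001); R. Kenyon, A. Okounkov and S. Sheffield, Ann. Math. **163**, 1019 (2006).
14. H. W. Alt and L. A. Caffarelli, J. Reine Angew. Math. **325**, 105 (1981).
15. B. R. Hunt, T. Sauer and J. A. Yorke, Bull. Amer. Math. Soc. **27**, 217 (1992).
16. F. Hiai and D. Petz, Ann. Inst. H. Poincaré Probab. Statist. **36**, 71 (2000).
17. N. Anari and S. Oveis Gharan, *A generalization of permanent inequalities and applications in counting and optimization*, arXiv:1702.02937. A related inequality was found independently by D. Straszak and N. K. Vishnoi.
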